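\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Pre}{\mathrm{Pr}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\mop}{\mathrm{mop}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bt}{\boxtimes}
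\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Minimal extensions over finite group schemes]{Minimal non-degenerate extensions and Witt groups over finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve M\"uger's minimal extension problem for finite braided tensor categories with Tannakian M\"uger center, in every characteristic and without assuming semisimplicity.
First, if the center is $\Rep(G)$ for a finite group scheme $G$, we show that a minimal non-degenerate extension exists exactly when a class in $H^4(G,\Gm)$ vanishes, and that every class occurs.
Secondly, we show that the Witt group of finite braided tensor categories over $\Rep(G)$ is the direct sum of the absolute Witt group and $H^4(G,\Gm)$.
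Finally, for $G=\alpha_p$ we identify the second summand with the additive group of the ground field. This gives infinitely many Witt inequivalent categories with a single simple object and no minimal extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every finite braided tensor category $B$ embeds in a non-degenerate one, for instance in its Drinfeld center. Any non-degenerate $M\supseteq B$ satisfies
\[
\FP(M)\geq\FP(B)\,\FP(\cZ_2(B))\ ,
\]
where $\cZ_2(B)$ is the M\"uger center, and $M$ is called a \emph{minimal non-degenerate extension} when equality holds. The problem of deciding when one exists goes back to M\"uger \cite{Mu}. If $\cZ_2(B)=\Rep(G)$ is Tannakian, then $B$ is the equivariantization of an action of $G$ on a non-degenerate category $A$, and the problem is whether this action can be gauged.

In positive characteristic $G$ is a finite group \emph{scheme}, and it may have no points besides the identity. The usual method of gauging attaches one graded component to each element of the group, so it does not apply. In this article we treat arbitrary $G$. We use that $A$ is invertible in the Morita $4$-category of braided tensor categories \cite{BJSS,Dec}, and we study its automorphisms there over non-reduced base rings.

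\subsection*{Minimal extensions}
For braided fusion categories in characteristic zero with center $\Rep(G)$, the obstruction is the class in $H^4(G,k^\times)$ of Etingof, Nikshych and Ostrik \cite{ENO}. Drinfeld found that it can be non-zero, see \cite{GVR}. By contrast, Johnson-Freyd and Reutter \cite{JFR} showed that fusion categories whose center is super vector spaces are unobstructed. Davydov and Nikshych \cite{DN} developed extension theory for non-semisimple categories graded by ordinary finite groups. For group schemes, Gelaki and Sebbag \cite{GS} and Gelaki \cite{Gel} studied the case $B=\Rep(G)$. There a minimal extension always exists, and \cite{Gel} classifies them by $H^3(G,\Gm)$. Our first result decides existence for every $B$.

\begin{introthm}[Theorems \ref{thm:gauging} and \ref{thm:realize}]
\label{thm:A}
Let $G$ be a finite group scheme over an algebraically closed field $k$. Every finite braided tensor category $B$ with M\"uger center $\Rep(G)$ determines a class $o(B)\in H^4(G,\Gm)$ with the following properties.
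\begin{enumerate}
\item $B$ has a minimal non-degenerate extension if and only if $o(B)=0$.
\item Every element of $H^4(G,\Gm)$ is $o(B)$ for some $B$.
\end{enumerate}
In particular, all such $B$ have minimal non-degenerate extensions if and only if $H^4(G,\Gm)=0$.
\end{introthm}

The main step is to show that a braided autoequivalence of $A$ over an Artinian base ring is Morita trivial (Theorem \ref{thm:inner}). Over a field this follows from a theorem of D\'ecoppet and Stroi\'nski \cite{DS}. We pass to an Artinian ring by lifting a Sweedler coring, whose deformation complex is acyclic. When $o(B)=0$, the resulting bimodules assemble into a convolution category over $G$, and the minimal extension is found inside its Drinfeld center.

\subsection*{Relative Witt groups}
The Witt group $\cW(E)$ of braided categories with M\"uger center $E$ was introduced for fusion categories in \cite{DMNO,DNO}, and its relation to minimal extensions is explained in \cite{OY,JFR}. For fusion categories in characteristic zero, the Witt group over $\Rep(G)$ is the sum of the absolute Witt group and $H^4(G,k^\times)$, see \cite{JF,JFOY}. The non-semisimple groups are defined in \cite{SY,Dec,DS}. D\'ecoppet \cite{Dec} asked for the structure of these relative groups and of their Morita-theoretic versions, with emphasis on positive characteristic. We reduce $\cW(E)$ to the absolute group $\cW=\cW(\Vect)$ for every Tannakian $E$.

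\begin{introthm}[Theorem \ref{thm:Witt}]
\label{thm:B}
For every finite group scheme $G$, de-equivariantization and $o$ give an isomorphism
\[
\cW(\Rep(G))\simeq\cW\oplus H^4(G,\Gm)\ .
\]
\end{introthm}

\subsection*{Infinitesimal anomalies}
For a constant group, $H^4(G,k^\times)$ is finite, and it vanishes if $G$ has prime order. Both statements fail for group schemes.

\begin{introthm}[Theorem \ref{thm:alpha}]
\label{thm:C}
Let $k$ have characteristic $p>0$. Then $\cW(\Rep(\alpha_p))\simeq\cW\oplus(k,+)$. Each non-zero element of $k$ is the obstruction class of a finite braided tensor category with one simple object and no minimal non-degenerate extension.
\end{introthm}

We do not treat M\"uger centers which are not Tannakian (Question \ref{qn:super}).

\subsection*{Organization}
Section \ref{sec:prelim} collects what we need about Morita categories, equivariantization and Witt groups. The class $o(B)$ is constructed in Section \ref{sec:obstruction}, and minimal extensions in Section \ref{sec:gauging}. Section \ref{sec:realize} realizes all classes and computes the Witt group. Section \ref{sec:alpha} treats $\alpha_p$.

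\section{Morita categories and Witt groups}
\label{sec:prelim}

\subsection{Conventions}
The field $k$ is algebraically closed, of any characteristic. Let $(\Pre,\bt)$ be the symmetric monoidal $2$-category of locally presentable $k$-linear categories and cocontinuous functors. Nothing is derived. Finite tensor categories are as in \cite{EGNO}, so they are rigid with simple unit, and we place them in $\Pre$ by ind-completion. The superscripts $\rev$ and $\mop$ reverse the braiding and the tensor product.

The letters $R,S$ denote finite-dimensional commutative $k$-algebras. We write $\Pre_R$ for $R$-linear categories and $C_R$ for the base change of $C$. A \emph{presheaf} is a functor from such algebras to spaces.

Fix a finite group scheme $G$, and put $|G|=\dim\cO(G)$ and $E=\Rep(G)$. The presheaf $BG\colon R\mapsto B(G(R))$ is the geometric realization of the representable presheaves $G^n$. Hence its cohomology with coefficients in a presheaf of $G$-modules $N$ is computed by the usual cochain complex $N(G^\bullet)$. We denote it by $H^*(G,N)$. For $N=\Gm$ the complex is $\cO(G^\bullet)^\times$.

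A fully faithful tensor functor between finite tensor categories identifies its source with a tensor subcategory, by \cite[Theorem 6.1.16]{EGNO}. We use the following results of Shimizu \cite{Shi}. A finite braided tensor category $M$ is non-degenerate if and only if the functor $M\bt M^\rev\to\cZ_1(M)$ to the Drinfeld center is an equivalence. In that case, the centralizer $D'$ of a tensor subcategory $D\subseteq M$ satisfies
\begin{equation}
\label{eqn:centralizer}
\FP(D)\,\FP(D')=\FP(M)\qquad\text{and}\qquad D''=D\ .
\end{equation}
For a finite tensor category $C$, the center $\cZ_1(C)$ is non-degenerate and has dimension $\FP(C)^2$ \cite{EGNO,Shi}.

\subsection{Invertibility}
\label{sec:morita}
Let $\Mor_2(\Pre_R)$ be the Morita $4$-category of braided monoidal categories in $\Pre_R$ \cite{Hau,JFS}. It is symmetric monoidal and functorial in $R$, and its loops are the Morita $3$-category $\Mor_1(\Pre_R)$ of monoidal categories. We recall its morphisms from \cite[Section 3]{BJS} and \cite[Section 2]{BJSS}.

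A $1$-morphism $X\to Y$ is a monoidal category $D$ with a braided functor $X\bt Y^\rev\to\cZ_1(D)$, and it has an adjoint $D^\mop$. A $2$-morphism $D_1\Rightarrow D_2$ is a \emph{centered bimodule}. This is a bimodule with a monoidal isomorphism between the left and right actions of $X\bt Y^\rev$ by bimodule functors. Equivalently, it is a left module over $D_1\bt_{X\bt Y^\rev}D_2^\mop$. It is invertible exactly when the underlying bimodule is.

\begin{nota}
Let $\cP(R)$ be the Picard $\infty$-groupoid of $\Mor_2(\Pre_R)$. Let $\cB(R)$ be the $2$-groupoid of Morita invertible braided monoidal categories in $\Pre_R$, braided equivalences and monoidal isomorphisms. There is a symmetric monoidal map of presheaves
\[
\cB\longrightarrow\cP\ .
\]
It sends an autoequivalence $\alpha$ of $X$ to the $1$-morphism $X^\alpha$, which is $X$ with its central structure precomposed with $\alpha\bt\Id$. Precomposition with $X^\alpha$ restricts central structures along $\alpha$.
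\end{nota}

\begin{lem}
\label{lem:onesided}
In a symmetric monoidal higher category, a $1$-morphism between invertible objects which has a one-sided inverse is invertible.
\end{lem}

\begin{proof}
After tensoring with an invertible object, we have $f\colon\mathbf 1\to L$ and $g\colon L\to\mathbf 1$ with $L$ invertible. Under $\End(L)\simeq\End(\mathbf 1)$, the composite $fg$ is the product of $gf$ and the invertible scalar given by the symmetry of $L\otimes L$. So if one composite is invertible, both are.
\end{proof}

\begin{prop}
\label{prop:Pic}
\leavevmode
\begin{enumerate}
\item $\pi_2\cP(R)=\pi_3\cP(R)=0$ and $\pi_4\cP(R)=R^\times$. Hence $\tau_{\geq2}\cP\simeq B^4\Gm$.
\item A finite braided tensor category with $E$ in its M\"uger center is invertible in $\Mor_2(\Mod_E(\Pre))$ if and only if its M\"uger center is $E$.
\item For a finite tensor category $D$, the $1$-morphism $D\colon\cZ_1(D)\to\Vect$ is invertible.
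\end{enumerate}
\end{prop}

\begin{proof}
The groups in (1) are the Picard groups of $\Pre_R$ and $\Mod_R$, and the units of $R$. Stefanich \cite{Ste} proves that over a G-ring, in particular over $R$, every invertible linear category is the category of modules twisted by a $\Gm$-gerbe. Since $R$ is a product of strictly henselian local rings, its gerbes and line bundles are trivial.

Part (2) is the invertibility theorem of \cite{Dec}, due to \cite{BJSS} for $E=\Vect$.

For (3), cf.\ \cite[Proposition 4.2.1]{Dec}. The unit of the adjunction between $D$ and $D^\mop$ is $D$, as a bimodule between $\cZ_1(D)$ and $D\bt D^\mop$. This is a Morita equivalence \cite[Theorem 7.16.1]{EGNO}. Now apply (2) and Lemma \ref{lem:onesided}.
\end{proof}

\subsection{Equivariantization}
\label{sec:equiv}
A finite tensor category \emph{over $E$} is a finite tensor category $C$ with a braided functor $E\to\cZ_1(C)$ whose composite to $C$ is fully faithful. Its de-equivariantization $C_G=C\bt_E\Vect$ is the category of $\cO(G)$-modules in $C$. The group $G(R)$ acts on $(C_G)_R$, naturally in $R$, through automorphisms of the fiber functor.

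We use the standard dictionary \cite{AG,Gai,DGNO,Neg}. The assignment $C\mapsto C_G$ is an equivalence from finite tensor categories over $E$ to finite tensor categories with an action of $G$. Its inverse is the equivariantization $D\mapsto D^G$. It turns $\bt_E$ into $\bt$, and $\FP(D^G)=|G|\,\FP(D)$. Braided categories in which $E$ is transparent correspond to actions by braided functors. (The category $C_G$ is rigid because $\cO(G)$ is a simple, hence exact, algebra in $C$ \cite{CSZ,SY}.)

Write $\cZ_1(C,E)$ for the centralizer of $E$ in $\cZ_1(C)$. Its M\"uger center is $E$, by \eqref{eqn:centralizer}.

\begin{lem}
\label{lem:dictionary}
\leavevmode
\begin{enumerate}
\item A finite braided tensor category $B$ with $E\subseteq\cZ_2(B)$ has $\cZ_2(B)=E$ if and only if $B_G$ is non-degenerate.
\item For $C$ over $E$ we have $\cZ_1(C,E)\simeq\cZ_1(C_G)^G$.
\end{enumerate}
\end{lem}

\begin{proof}
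For (1): If $\cZ_2(B)=E$, then $B$ is invertible over $E$. Its base change $B_G$ is then invertible, hence non-degenerate. Conversely, every object of $B_G$ is a quotient of one coming from $B$. So a transparent object of $B$ stays transparent in $B_G$. If $B_G$ is non-degenerate, this object is a multiple of the unit with an equivariant structure, and so it lies in $E$.

For (2): An $\cO(G)$-module in $\cZ_1(C,E)$ is a local module in $\cZ_1(C)$, and the local modules form $\cZ_1(C_G)$ \cite{Sch}. So the equivariant braided functor $\cZ_1(C,E)_G\to\cZ_1(C_G)$ is fully faithful. Both sides have dimension $\FP(C)^2/|G|^2$.
\end{proof}

\subsection{Relative Witt groups}

\begin{defn}[{\cite{DNO}, \cite[Section 5.3]{DS}}]
Consider the monoid of finite braided tensor categories with M\"uger center identified with $E$, under $\bt_E$. The \emph{Witt group} $\cW(E)$ is its quotient by the submonoid of categories $\cZ_1(C,E)$. We write $\cW=\cW(\Vect)$.
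\end{defn}

By Lemma \ref{lem:dictionary}, the categories $\cZ_1(C,E)$ do form a submonoid, and $B\bt_EB^\rev\simeq\cZ_1(B,E)$, so $\cW(E)$ is a group. The lemma also shows that $B\mapsto B_G$ defines a homomorphism $\cW(E)\to\cW$. It is split by $A\mapsto E\bt A$.

The next lemma is proved as for fusion categories \cite{OY}.

\begin{lem}
\label{lem:constant}
If $M$ is a minimal non-degenerate extension of $B$, then $[B]=[E\bt M]$ in $\cW(E)$.
\end{lem}

\begin{proof}
Regard $M$ as a tensor category over $E$. The centralizer of $E$ in $\cZ_1(M)\simeq M\bt M^\rev$ contains $B\bt M^\rev$, and the dimensions agree by \eqref{eqn:centralizer}. Hence $[B]+[E\bt M^\rev]=0$.
\end{proof}

\section{The obstruction class}
\label{sec:obstruction}

\subsection{Deforming categories of bimodules}
For an $R$-algebra $\Gamma$, let $\Bim_R(\Gamma)$ be the monoidal category of $\Gamma\otimes_R\Gamma^\op$-modules. We first show that a flat deformation of such a category is again of this form.

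\begin{lem}
\label{lem:lift}
Let $R$ be local, and let $H$ be a monoidal category in $\Pre_R$ such that
\begin{enumerate}
\item as a category, $H\simeq\Mod_\Lambda$ for an $R$-algebra $\Lambda$ which is finite free over $R$;
\item compact projective objects of $H$ are closed under tensor products;
\item $H_k\simeq\Bim_k(\Gamma_0)$ monoidally, for a non-zero finite-dimensional algebra $\Gamma_0$.
\end{enumerate}
Then $H\simeq\Bim_R(\Gamma)$ monoidally, for an $R$-algebra $\Gamma$ which is finite free over $R$.
\end{lem}

\begin{proof}
The bimodule $Q_0=\Gamma_0\otimes\Gamma_0$ is a coalgebra in $H_k$, the Sweedler coring. Its comultiplication is $a\otimes b\mapsto a\otimes1\otimes b$ and its counit is $a\otimes b\mapsto ab$. By lifting idempotents, $Q_0$ lifts to a compact projective generator $Q$ of $H$. The functor $\Hom(Q,-)$ commutes with base change. By (1) and (2), the $R$-modules $C^n=\Hom(Q,Q^{\otimes n})$ are finite free for $n\geq1$.

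\emph{Step 1: The comultiplication lifts.}
The reductions $C^n_k=\Gamma_0^{\otimes(n+1)}$ carry the Cartier differential
\[
df=(\Id\otimes f)\Delta+\sum_{i=1}^n(-1)^i\Delta_if+(-1)^{n+1}(f\otimes\Id)\Delta\ ,
\]
where $\Delta_i$ is $\Delta$ on the $i$-th factor. This is the alternating sum of the $n+2$ ways to insert $1$ into a tensor. A linear form on $\Gamma_0$ sending $1$ to $1$, applied to the first factor, contracts the complex in positive degrees.

We induct on the length of $R$. Let $I\subset R$ be a non-zero proper ideal killed by the maximal ideal, and choose a lift $\Delta\in C^2$ which is coassociative modulo $I$. Its defect $(\Delta\otimes\Id)\Delta-(\Id\otimes\Delta)\Delta$ is a cocycle in $I\otimes C^3_k$. Adding $f\in I\otimes C^2_k$ to $\Delta$ changes the defect by $-df$. So $\Delta$ can be chosen coassociative.

\emph{Step 2: The counit lifts.}
Choose any lift $\varepsilon\colon Q\to\mathbf 1$ of the counit. Then $u=(\varepsilon\otimes\Id)\Delta$ reduces to the identity, so it is invertible. Coassociativity gives $\Delta u=(u\otimes\Id)\Delta$. Hence $\varepsilon u^{-1}$ is a left counit. In the same way there is a right counit, and the two agree.

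\emph{Step 3: Comparison with bimodules.}
Convolution makes $\Hom(Q,-)$ lax monoidal. So $\Gamma=\Hom(Q,\mathbf 1)$ is an algebra, and $\Hom(Q,-)$ lifts to a cocontinuous lax monoidal functor $\Psi\colon H\to\Bim_R(\Gamma)$ which preserves the unit. Its reduction to $k$ is the equivalence in (3). In particular, the maps
\[
\Gamma\otimes_R\Gamma^\op\longrightarrow\End(Q)^\op
\qquad\text{and}\qquad
\Psi(Q)\otimes_\Gamma\Psi(Q)\longrightarrow\Psi(Q\otimes Q)
\]
reduce to isomorphisms. Their targets are free, so they are isomorphisms by Nakayama's lemma. The first shows that $\Psi$ is an equivalence. Since $Q$ generates, the second shows that $\Psi$ is monoidal. Finally, $\Gamma$ is an $R$-linear retract of $\Gamma\otimes_R\Gamma^\op$, hence free.
\end{proof}

\subsection{Braided autoequivalences are Morita trivial}
For the rest of this section, $A$ is a non-degenerate finite braided tensor category.

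\begin{theorem}
\label{thm:inner}
Let $\alpha$ be an $R$-linear braided autoequivalence of $A_R$.
\begin{enumerate}
\item There is an invertible $2$-morphism between $A_R^\alpha$ and the identity of $A_R$.
\item The underlying category of any such $2$-morphism is $\Mod_\Gamma$, for an $R$-algebra $\Gamma$ which is finite projective over $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $R$ is local. Put $Z=A\bt A^\rev$ and
\[
H=A_R^\alpha\bt_{Z_R}A_R^\mop\ .
\]
For $\alpha=\Id$ this is the Harish-Chandra category of \cite{BJSS}. By duality, $A_R$ and $A_R^\alpha$ are $1$-morphisms $Z_R\to\mathbf 1$. They are invertible because $A$ is, and $H$ is the composite of the second with the inverse of the first. So $H$ is an invertible object of $\Mor_1(\Pre_R)$, and (1) says that it is trivial.

We check the hypotheses of Lemma \ref{lem:lift}. As a $Z$-module, $A^\mop$ is the category of modules over the internal endomorphism algebra $L\in Z$ of its unit. Hence $H$ is the category of modules over the image $L_\alpha$ of $L$ in $A_R^\alpha$ \cite[Theorem 4.12]{BZBJ}. The free module functor is the monoidal functor $j\colon A_R\to H$, $a\mapsto a\bt\mathbf 1$.

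Let $P$ be a projective generator of $A$. Then $j(P_R)$ is a compact projective generator of $H$, with endomorphisms $\Hom(P_R,P_R\otimes L_\alpha)$. The object $L_\alpha$ has duals, as $L$ does. So $P_R\otimes L_\alpha$ is compact projective, and these endomorphisms are finite free over $R$. Since $j$ is monoidal, the compact projectives of $H$ have duals and are closed under tensor products.

Thus $H_k$ is a finite monoidal category with right exact tensor product whose projectives have duals. It is invertible, so its Drinfeld center is trivial \cite[Theorem 1.3]{BJSS}. By \cite[Corollary 1.2]{DS}, every such category is the category of bimodules over a finite-dimensional algebra. Lemma \ref{lem:lift} now gives
\[
H\simeq\Bim_R(\Gamma)\simeq\Mod_\Gamma\bt_R\Mod_{\Gamma^\op}\ .
\]
So the left $H$-module $\Mod_\Gamma$ has a one-sided inverse. By Lemma \ref{lem:onesided}, it is a Morita equivalence between $H$ and $\Mod_R$. This proves (1).

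For (2), a $2$-morphism $\cM\colon A_R^\alpha\Rightarrow A_R$ is a left $H$-module, so $\cM\simeq\Mod_\Gamma\bt_RV$ for some $V\in\Pre_R$. Since $A$ is invertible, the endomorphisms of the identity $1$-morphism form $\Pre_R$. Composition with $\cM$ is then the functor $V\bt_R-$ from $\Pre_R$ to $\Mod_H(\Pre_R)\simeq\Pre_R$. If $\cM$ is invertible, then so is $V$, and $V\simeq\Mod_R$ by Proposition \ref{prop:Pic}(1). A $2$-morphism in the other direction is treated by replacing $\alpha$ with $\alpha^{-1}$.
\end{proof}

\subsection{Definition of the class}
Let $X$ be a pointed presheaf with connected values, and let $\rho\colon X\to\cB$ send the base point to $A$. For $X=BG$ this is an action of $G$ on $A$. Write $\beta\colon X\to\cP$ for the induced map. As in the definition of the anomaly of an action in \cite[Section 6.3]{SVD}, we compare $\beta$ with the constant map and consider the pointed map $\beta\bt A^{-1}$. Its reduction to a cohomology class is analogous to the Galois descent of \cite{SS}.

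By Proposition \ref{prop:Pic}(1) there is a fiber sequence
\[
B^4\Gm\longrightarrow\cP\longrightarrow\tau_{\leq1}\cP\ .
\]
The space of pointed maps $X\to\tau_{\leq1}\cP$ is the discrete set $\Hom(\pi_1X,\pi_1\cP)$. Hence $H^4(X,\Gm)$ is the group of pointed homotopy classes of maps $X\to\cP$ which vanish on $\pi_1$. By Theorem \ref{thm:inner}(1), $\beta\bt A^{-1}$ is such a map.

\begin{defn}
\label{defn:o}
Let $o(\rho)\in H^4(X,\Gm)$ be the class of $\beta\bt A^{-1}$. If $B$ has M\"uger center $E$, let $o(B)\in H^4(G,\Gm)$ be the class of the action of $G$ on $B_G$.
\end{defn}

\begin{prop}
\label{prop:hom}
The class $o$ defines a homomorphism $\cW(E)\to H^4(G,\Gm)$ which vanishes on all classes $[E\bt A]$.
\end{prop}

\begin{proof}
It is additive because $\cB\to\cP$ is symmetric monoidal. Since $\cP$ is grouplike, $o(B)$ vanishes whenever $\beta$ is homotopic to a constant map. This is clear for $E\bt A$. For $\cZ_1(C,E)$, the action on $\cZ_1(C_G)$ comes from an action on $C_G$, by Lemma \ref{lem:dictionary}(2). So the invertible $1$-morphism $C_G\colon\cZ_1(C_G)\to\Vect$ of Proposition \ref{prop:Pic}(3) is equivariant, and gives the required homotopy.
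\end{proof}

\subsection{Trivializations}
\label{sec:triv}
Let $\cQ$ be the fiber of $\cB\to\cP$ over $A$. A point of $\cQ(R)$ is a braided category $X$ with an invertible $1$-morphism $D\colon X\to A_R$, and the base point is the identity of $A_R$. Remembering only the monoidal category $D$ gives a map from $\cQ(R)$ to the maximal subgroupoid of $\Mor_1(\Pre_R)$. The descriptions in Section \ref{sec:morita} give the following.

\begin{enumerate}
\item A loop in $\cQ(R)$ is a braided autoequivalence $\alpha$ of $A_R$ with an invertible $A_R$-bimodule, centered with respect to $\alpha\bt\Id$. Loops compose by relative tensor product.
\item A double loop is a monoidal automorphism $\eta$ of $\Id_{A_R}$ with an autoequivalence of the regular bimodule which preserves the centered structure up to $\eta$. Such an autoequivalence is an invertible object of $\cZ_1(A_R)\simeq(A\bt A^\rev)_R$. The condition is that its double braiding is $\eta$ with the first factor and trivial with the second. The braiding of double loops is that of $\cZ_1(A_R)$.
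\end{enumerate}
In (2), orientation conventions may invert $\eta$ or the braiding. This will only affect a sign in Lemma \ref{lem:cross}.

\section{Gauging}
\label{sec:gauging}

In this section $B$ has M\"uger center $E$ and $o(B)=0$. Put $A=B_G$ and $Z=A\bt A^\rev\simeq\cZ_1(A)$, and let $F\colon Z\to A$ be the forgetful functor. We let $G$ act on the first factor of $Z$, so that $Z^G=B\bt A^\rev$.

The action lifts to a pointed map $BG\to\cQ$. By Section \ref{sec:triv}, this provides the following data for all $g,h\in G(R)$, coherently compatible with base change.
\begin{enumerate}
\item[(a)] Invertible $A_R$-bimodules $\cM_g$ with $\cM_e=A_R$, and coherently associative and unital equivalences $\cM_g\bt_{A_R}\cM_h\simeq\cM_{gh}$.
\item[(b)] Natural isomorphisms $\lambda\colon F(z)\triangleright m\simeq m\triangleleft F(g^{-1}z)$ for $z\in Z_R$ and $m\in\cM_g$. They are monoidal in $z$, compatible with the equivalences in (a), and equal to the half-braiding for $g=e$.
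\end{enumerate}

\subsection{The convolution category}
Let $\gamma\in G(\cO(G))$ be the universal point, and let $C$ be $\cM_\gamma$ regarded as a $k$-linear category. For $g\in G(R)$, the category $\cM_g$ is the base change of $C$ along $g$. Restriction of scalars is an exact functor $g_*\colon\cM_g\to C$. Writing $\mu\colon G\times G\to G$ for the multiplication, define a product by
\begin{equation}
\label{eqn:conv}
C\bt C\longrightarrow C\bt_AC\simeq\cM_\mu\xrightarrow{\ \mu_*\ }C\ ,
\end{equation}
where the equivalence is (a) for the two projections of $G\times G$.

Restriction of scalars commutes with base change. So for $g\in G(R)$ and $h\in G(S)$ we have $g_*m\otimes h_*n\simeq(gh)_*(m\bt n)$, with $gh\in G(R\otimes S)$. The associator and the pentagon identity in (a), over $G^3$ and $G^4$, therefore make $C$ monoidal. The functor $e_*\colon A\to C$ is monoidal and induces the given bimodule structure on $C$. It identifies $A$ with the objects killed by the augmentation ideal of $\cO(G)$. In particular, it is fully faithful and the unit of $C$ is simple.

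\begin{prop}
\label{prop:finite}
$C$ is a finite tensor category, and $\FP(C)=|G|\,\FP(A)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:inner}(2), $C\simeq\Mod_\Gamma$ with $\Gamma$ finite projective over $\cO(G)$. So $C$ is a finite category.

\emph{Step 1: Exactness.}
As a finite right $A$-module, $C$ is the category of left modules over an algebra in $A$. As a left $A$-module, it is the category of right modules over another algebra. Then $C\bt_AC$ is the category of bimodules in $A$, and $m\bt n$ is the tensor product of the underlying objects of $A$ \cite{DSPS}. Since $\mu_*$ is exact, \eqref{eqn:conv} is exact in each variable. It also preserves objects of finite length.

\emph{Step 2: Projective objects have duals.}
Let $m\in C$ be compact projective. It suffices to show that $-\otimes m$ has a right adjoint in the $2$-category of left $C$-modules in $\Pre$, and similarly on the other side. This functor is the composite
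\[
C\simeq C\bt_AA\longrightarrow C\bt_AC\xrightarrow{\ \mu_*\ }C\ .
\]
The first arrow is induced by $A\to C$, $a\mapsto a\triangleright m$. This functor preserves compact projectives, so its right adjoint is cocontinuous. The adjoint is $A$-linear because $A$ is rigid. Applying $C\bt_A-$ gives a $C$-linear adjoint of the first arrow.

For the second arrow, use the coordinates $(x,h)=(gh,h)$ on $G\times G$. They identify $\cM_\mu$ with $C\bt\Mod_{\cO(G)}$. Left multiplication on $g$ acts on $x$ and fixes $h$, so this identification is left $C$-linear. Under it, $\mu_*$ is $\Id_C$ tensored with the forgetful functor $\Mod_{\cO(G)}\to\Vect$. The latter has a cocontinuous right adjoint, since $\cO(G)$ is finite-dimensional.

For the other side we use the coordinates $(g,gh)$. The duals obtained have finite length, because the unit is compact.

\emph{Step 3: All objects of finite length have duals.}
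Write $x=\operatorname{coker}(m_1\to m_0)$ with $m_i$ compact projective, and let $y=\ker(m_0^\vee\to m_1^\vee)$. By Step 1,
\[
\Hom(v\otimes x,w)\simeq\ker\bigl(\Hom(v,w\otimes m_0^\vee)\to\Hom(v,w\otimes m_1^\vee)\bigr)\simeq\Hom(v,w\otimes y)\ ,
\]
compatibly with the left action of $C$. So $y$ is dual to $x$. The other dual is obtained in the same way.

\emph{Step 4: The dimension.}
The connected components of $G$ give a faithful grading $C=\bigoplus_{g\in G(k)}C_g$. Let $r_g=\sum_x\FP(x)[P(x)]$, where $x$ runs over the simple objects of $C_g$ and $P(x)$ is the projective cover. The sum of the $r_g$ is the regular element of $C$ \cite[Section 6.1]{EGNO}. Hence $[x]\,r_e=\FP(x)\,r_g$ for $x\in C_g$, and all the $r_g$ have the same dimension.

The simple objects of $C_e$ are those of $A$. Their projective covers in $C_e$ are free over the local ring $\cO(G^\circ)$ and reduce to their projective covers in $A$. Thus $\FP(r_e)=|G^\circ|\,\FP(A)$, and the formula follows.
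\end{proof}

\subsection{The center of the convolution category}

\begin{prop}
\label{prop:embed}
There is a fully faithful braided tensor functor $B\bt A^\rev\to\cZ_1(C)$.
\end{prop}

\begin{proof}
An object of $Z^G$ is an object $z\in Z$ with isomorphisms $u_g\colon g^{-1}z\simeq z$ satisfying the cocycle condition. For $m\in\cM_g$, consider
\[
F(z)\triangleright m\xrightarrow{\ \lambda\ }m\triangleleft F(g^{-1}z)\xrightarrow{\ u_g\ }m\triangleleft F(z)\ .
\]
These isomorphisms are compatible with base change, and hence with restriction of scalars. By (b) and the cocycle condition, they are compatible with the equivalences in (a). For $g=\gamma$ they therefore define a half-braiding on $e_*F(z)\in C$. This gives a tensor functor $\Phi\colon Z^G\to\cZ_1(C)$. It is braided, because on $\cM_e$ we recover the half-braiding of $z$.

The functor $\Phi$ is faithful. A morphism $\Phi(z)\to\Phi(z')$ is a morphism $f\colon F(z)\to F(z')$ which commutes with the half-braidings. Testing against $\cM_e$ shows that $f$ is a morphism in $Z\simeq\cZ_1(A)$. Testing against $\cM_\gamma$, and using naturality of $\lambda$, shows that $u'_\gamma\circ\gamma^{-1}(f)$ and $f\circ u_\gamma$ act in the same way on $\cM_\gamma$. The action on an invertible bimodule is faithful, and so is $F$. Hence these two maps agree, and $f$ is equivariant.
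\end{proof}

\begin{theorem}
\label{thm:gauging}
A finite braided tensor category $B$ with M\"uger center $\Rep(G)$ has a minimal non-degenerate extension if and only if $o(B)=0$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lem:constant} and Proposition \ref{prop:hom}. Suppose $o(B)=0$, and let $M$ be the centralizer of $A^\rev$ in $\cZ_1(C)$. It contains $B$ by Proposition \ref{prop:embed}. By \eqref{eqn:centralizer}, its M\"uger center is $M\cap A^\rev=\cZ_2(A^\rev)=\Vect$. By \eqref{eqn:centralizer} and Proposition \ref{prop:finite},
\[
\FP(M)=\frac{\FP(C)^2}{\FP(A)}=|G|^2\,\FP(A)=\FP(B)\,\FP(E)\ .\qedhere
\]
\end{proof}

\section{Realizing every class}
\label{sec:realize}

We write an arbitrary class as a cup product of two classes of degree $2$, and then realize cup products by actions on Drinfeld doubles. For constant groups, such factorizations are used to construct anomalous gauge theories, see \cite{Tac}. For group schemes the additional point is that the coefficients can be kept finite.

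\subsection{Cup products}
We write $N^\vee$ for the Cartier dual of a finite commutative group scheme $N$.

\begin{lem}
\label{lem:cup}
For every $a\in H^4(G,\Gm)$ there are a finite commutative group scheme $N$ with an action of $G$, and classes $s\in H^2(G,N)$ and $t\in H^2(G,N^\vee)$, such that $a=t\cup s$.
\end{lem}

\begin{proof}
\emph{Step 1: Torsion coefficients.}
The homomorphisms $G(k)\to G\to G(k)$ split $\cO(G^\bullet)^\times$ into the cochain complex of $G(k)$ with values in $k^\times$ and a complex of unipotent units. The latter is a complex of torsion groups, and it is zero in characteristic zero. Moreover, $k^\times$ modulo torsion is a rational vector space. So $a$ is represented by a cocycle of finite order. We may therefore assume $a\in H^4(G,\mu_n)$.

\emph{Step 2: Shifting degrees.}
For a presheaf of $G$-modules $V$, the presheaf $I(V)$ of maps $G\to V$ has no higher cohomology \cite[II, \S3]{DG}. Let $\Sigma V$ be its quotient by the constant maps. As a presheaf of abelian groups, $\Sigma V$ is the summand of maps vanishing at $e$. The failure of this splitting to be equivariant is a $1$-cocycle $\tau_V$ with values in $\underline{\Hom}(\Sigma V,V)$. For $i\geq1$, the connecting isomorphism $H^i(G,\Sigma V)\to H^{i+1}(G,V)$ is the cup product with $\tau_V$.

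Put $U=\Sigma^2\mu_n$. Applying this twice gives $a=\tau\cup s$, for $2$-cocycles $s$ with values in $U$ and $\tau$ with values in $\underline{\Hom}(U,\mu_n)$. By Weil restriction, $U$ is an affine commutative group scheme of finite type. It is killed by $n$.

\emph{Step 3: Finite coefficients.}
It suffices to find a finite $G$-stable subgroup scheme $N\subseteq U$ through which $s\colon G^2\to U$ factors, since we can then take $t=\tau|_N$. In characteristic zero $U$ is finite. In characteristic $p$, the relative Frobenius $U\to U^{(r)}$ has finite kernel and is equivariant along $G\to G^{(r)}$. For large $r$, the map $G\to G^{(r)}$ factors through the constant group $G^{(r)}(k)$, and $G^2\to U\to U^{(r)}$ factors through a finite set of $k$-points. Since $U$ is killed by $n$, the orbits of these points generate a finite subgroup of $U^{(r)}(k)$. Let $N$ be its preimage.
\end{proof}

\subsection{Twisted actions on a double}
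Let $N$ be a finite commutative group scheme with an action of $G$, and put $K=N\times N^\vee$. Let $A$ be the category of $\cO(K)$-modules under convolution, braided by the bicharacter $b\bigl((x,\chi),(x',\chi')\bigr)=\chi(x')$. This is the representation category of a Drinfeld double, so it is non-degenerate. The group $G$ acts on $A$, because it preserves $b$.

Each $y\in K(R)$ gives an invertible object $\delta_y\in A_R$, the structure sheaf of the section $y$. The double braiding with $\delta_y$ is multiplication by the character $b(y,-)b(-,y)$. This is a monoidal automorphism of the identity, and it depends additively and equivariantly on $y$. So the action extends to a map
\[
\rho\colon X=(B^2K)_{hG}\longrightarrow\cB\ .
\]
Classes $s\in H^2(G,N)$ and $t\in H^2(G,N^\vee)$ give a section $BG\to X$, and hence a new action on $A$. Let $B_{s,t}$ be its equivariantization. Its M\"uger center is $E$ by Lemma \ref{lem:dictionary}(1).

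The next lemma is a weak form, for group schemes, of the Pontryagin--Whitehead formula of \cite[Section 8.7]{ENO}.

\begin{lem}
\label{lem:cross}
$o(B_{s,t})-o(B_{s,0})-o(B_{0,t})+o(B_{0,0})=\pm\,t\cup s$.
\end{lem}

\begin{proof}
Let $\omega=o(\rho)\in H^4(X,\Gm)$. The stable splitting of $B^2N\times B^2N^\vee$ is $G$-equivariant, and splits this group into four summands. The left-hand side is the pullback, along the section $(s,t)$, of the component $\omega'$ of $\omega$ belonging to $B^2N\wedge B^2N^\vee$.

The values of this smash product are $3$-connected, with $\pi_4=N(R)\otimes N^\vee(R)$. So its summand is the group of invariant natural pairings $N(R)\otimes N^\vee(R)\to R^\times$. The cup product of the two tautological classes corresponds to evaluation. It remains to compute the pairing belonging to $\omega'$, which can be done for each $R$ separately.

The restriction of $\omega$ to $B^2K(R)$ is classified by a quadratic form $K(R)\to R^\times$, and our pairing is its polarization on $N(R)\times N^\vee(R)$. This quadratic form is the self-braiding on the double loop space of the fiber of $\omega$ \cite{JS}. That fiber is the base component of the pullback of $\cQ(R)\to\cB(R)$ to $B^2K(R)$. By Section \ref{sec:triv}(2), the element $y\in K(R)$ lifts to the double loop $\delta_y$, with its braiding in $A_R$. Up to inversion, the pairing is therefore the double braiding of $\delta_{(x,1)}$ and $\delta_{(0,\chi)}$, which is $\chi(x)$.
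\end{proof}

\begin{theorem}
\label{thm:realize}
The homomorphism $o\colon\cW(E)\to H^4(G,\Gm)$ is surjective.
\end{theorem}

\begin{proof}
Its image is a subgroup, which contains every $t\cup s$ by Lemma \ref{lem:cross}. By Lemma \ref{lem:cup}, every class has this form.
\end{proof}

\subsection{The Witt group}

\begin{theorem}
\label{thm:Witt}
The map $[B]\mapsto([B_G],o(B))$ is an isomorphism $\cW(E)\to\cW\oplus H^4(G,\Gm)$.
\end{theorem}

\begin{proof}
It sends $[E\bt A]$ to $([A],0)$, so it is surjective by Theorem \ref{thm:realize}. Suppose $[B]$ is in the kernel. By Theorem \ref{thm:gauging} and Lemma \ref{lem:constant}, $[B]=[E\bt M]$ for a non-degenerate $M$. Then $[M]=[B_G]=0$, and so $[B]=0$.
\end{proof}

\begin{rmk}
A Morita equivalence over $E$ induces, by base change, a homotopy between the corresponding maps $BG\to\cP$. So $o(B)$ only depends on the class of $B$ in $\Mor_2(\Mod_E(\Pre))$. Categories with different obstruction classes thus remain inequivalent when arbitrary presentable monoidal categories are allowed as $1$-morphisms.
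\end{rmk}

\section{Infinitesimal anomalies}
\label{sec:alpha}

In this section $k$ has characteristic $p>0$.

\subsection{The group scheme \texorpdfstring{$\alpha_p$}{alpha p}}

\begin{lem}
\label{lem:H4}
$H^4(\alpha_p,\Gm)\simeq(k,+)$.
\end{lem}

\begin{proof}
Write $\cO(\alpha_p)=k[x]/(x^p)$ with $x$ primitive. In positive degrees, a normalized cochain has constant term $1$. Filter the cochains $1+f$ by the lowest polynomial degree occurring in $f$, which we call the weight. This filtration is finite in each cohomological degree, and the associated graded complex is the additive cochain complex.

The cohomology of the latter is $\mathrm{Ext}^*_{k[y]/(y^p)}(k,k)$. By the periodic resolution, it is a line of weight $jp$ in degree $2j$, and a line of weight $jp+1$ in degree $2j+1$. In degrees $3,4,5$ the weights are $p+1$, $2p$ and $2p+1$.

The automorphisms $x\mapsto cx$, $c\in k^\times$, act on the spectral sequence, and they act by $c^w$ in weight $w$. A stable subgroup of one of these lines is zero or the whole line. So a non-zero differential from weight $w$ to weight $w'$ would be an equivariant injection of lines. Then $c^w=1$ would be equivalent to $c^{w'}=1$, so $w$ and $w'$ would have the same prime-to-$p$ part. The prime-to-$p$ part of $2p$ is at most $2$, whereas those of $p+1$ and $2p+1$ are at least $3$. Hence the line in degree $4$ survives.
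\end{proof}

\begin{theorem}
\label{thm:alpha}
We have $\cW(\Rep(\alpha_p))\simeq\cW\oplus(k,+)$. Every element of $k$ is $o(B)$ for a category $B$ whose only simple object is the unit. If this element is non-zero, $B$ has no minimal non-degenerate extension.
\end{theorem}

\begin{proof}
The first and last claims follow from Lemma \ref{lem:H4} and Theorems \ref{thm:Witt} and \ref{thm:gauging}.

For the second, follow the proof of Lemma \ref{lem:cup} with a normalized cocycle $s$. The group $U$ consists of functions on $\alpha_p^2$ with constant term $1$, so it is unipotent. The group $N$ is a Frobenius kernel of $U$. Hence $N$ and $N^\vee$ are connected, $\cO(K)$ is local, and $A$ has one simple object. By Lemma \ref{lem:cross}, the class is realized by a category $B$ such that $B_G$ is a product of copies of $A$ and $A^\rev$. So $B_G$ also has one simple object.

For a non-zero $v\in B$, the space $\Hom_{B_G}(\mathbf 1,v)$ is then a non-zero representation of $\alpha_p$. It has a non-zero invariant vector, so $\Hom_B(\mathbf 1,v)\neq0$.
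\end{proof}

\subsection{Outlook: other M\"uger centers}
Our arguments use a fiber functor to vector spaces, both to de-equivariantize to a non-degenerate category and for the vanishing in Proposition \ref{prop:Pic}(1).

\begin{question}
\label{qn:super}
What replaces $H^4(G,\Gm)$ in Theorems \ref{thm:A} and \ref{thm:B} when the M\"uger center is a non-semisimple category of representations of a finite group scheme in super vector spaces, or in a Verlinde category?
\end{question}

\end{document}
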